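\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Discretization of surfaces]{A discretization principle for eigenvalues of surfaces without geometric bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension two the comparison between a manifold and a discretizing graph needs no bound on the curvature or the injectivity radius. There is a universal constant $C$ such that every closed orientable Riemannian surface of genus $g$ can be cut into at most $C(g+k)$ discs and annuli, each with first nonzero Neumann eigenvalue at least $\lambda_k/C$. The dual graph of this decomposition, suitably weighted, has the same spectrum below $\lambda_k$ as the surface, up to the factor $C$. Neither the term $g$ nor the term $k$ can be replaced by a smaller order of growth. The result holds for general measures, and so also gives a discretization of the Steklov problem.
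\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eigenvalues of measured surfaces}
Let $(M,\mathfrak g)$ be a closed connected oriented Riemannian surface of genus $g$. Let $\mu$ be a nonzero Borel measure on $M$ with $\mu(B(x,r))\le cr^\alpha$ for all balls and some $c,\alpha>0$. We call $(M,\mathfrak g,\mu)$ a \emph{measured surface}. None of our estimates depends on $c$ or $\alpha$. All test functions are Lipschitz, and we write
\[\E_U(f)=\int_U|\nabla f|^2\,dA,\qquad \E=\E_M,\qquad \|f\|^2=\int_Mf^2\,d\mu .\]
The energy $\E_U$ depends only on the conformal class of $\mathfrak g$. The eigenvalues $0=\lambda_1(M)<\lambda_2(M)\le\cdots\to\infty$ are
\begin{equation}\label{eq:minmax}
\lambda_j(M)=\inf_{\dim F=j}\ \sup_{f\in F\setminus\{0\}}\frac{\E(f)}{\|f\|^2},
\end{equation}
where a quotient with denominator zero is $+\infty$. Put $N(\lambda)=\#\{j:\lambda_j(M)<\lambda\}$. If $\mu$ is the area measure, these are the Laplace eigenvalues. Length measures on curves give the Steklov eigenvalues.

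A \emph{decomposition} of $M$ is a finite cover by compact connected Lipschitz domains with disjoint interiors, called \emph{cells}. The \emph{Poincar\'e constant} $p(\Omega)$ of a cell is the least number such that
\[\min_{a\in\R}\int_\Omega(f-a)^2\,d\mu\le p(\Omega)\,\E_\Omega(f)\quad\text{for all }f.\]
For the area measure, $1/p(\Omega)$ is the first nonzero Neumann eigenvalue of $\Omega$. If there are $m$ cells, then \eqref{eq:minmax} gives the Neumann bracketing inequality
\begin{equation}\label{eq:bracket}
\lambda_{m+1}(M)\ge \min_\Omega 1/p(\Omega).
\end{equation}
Buser \cite{Bus77} used it in this form to bound the number of small eigenvalues of a hyperbolic surface.

\subsection{The discretization problem}
The comparison of the spectrum of a manifold with that of a graph goes back to Buser \cite{Bus84}, Brooks \cite{Bro86} and Burger \cite{Bur90}. The following general results are known.
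\begin{itemize}
\item Mantuano \cite{Man05} compares the eigenvalues up to constants, given lower bounds on the Ricci curvature and the injectivity radius. Tiwari \cite{Tiw26} recently removed the bound on the injectivity radius.
\item Burago, Ivanov and Kurylev \cite{BIK14} and Aubry \cite{Aub13} obtain arbitrarily small error in terms of bounds on the sectional curvature and the injectivity radius. Bhattacharya and Maity \cite{BM25} replace sectional curvature by Ricci curvature.
\item Colbois, Girouard and Raveendran \cite{CGR18} treat the Steklov problem under bounded geometry.
\item Fujiwara \cite{Fuj95} makes no curvature assumption, but his comparison is not uniform in the manifold.
\end{itemize}
In all these results the graph is built on a net whose mesh is dictated by the geometry. Its size is therefore not controlled by the number of eigenvalues that one wants to capture. This leaves the following question.

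\begin{problem}\label{prob}
Can the low spectrum of a manifold be captured, with uniform constants and without geometric hypotheses, by a decomposition and its dual graph? How many cells are needed for $k$ eigenvalues?
\end{problem}

We solve this problem for closed orientable surfaces. Our method is two-dimensional, and we make no claim in higher dimensions.

\subsection{The main results}
The first result is a converse of \eqref{eq:bracket}.

\begin{theorem}\label{thm:cells}
There is a universal constant $C$ such that, for every measured surface of genus $g$ and every $\lambda>0$, there is a decomposition into at most $C(g+N(\lambda))$ cells, each a disc or an annulus, with
\[p(\Omega)\le C/\lambda\quad\text{and}\quad\mu(\Omega)\le C/\lambda\qquad\text{for every cell }\Omega.\]
\end{theorem}

For $k\ge2$ and $\lambda=\lambda_k(M)$ there are at most $C(g+k)$ cells. Summing their masses gives $\lambda_k(M)\mu(M)\le C^2(g+k)$. Thus Theorem~\ref{thm:cells} contains Hassannezhad's form \cite{Has11} of Korevaar's inequality \cite{Kor93}, which is not used in the proof.

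The \emph{dual graph} $\Gamma$ of a decomposition has the cells as vertices, two cells being adjacent if they share a boundary arc. It embeds in $M$. We assign each point of a common boundary to one of its cells, in a Borel way, and give each vertex the $\mu$-mass of its cell.

\begin{theorem}\label{thm:graph}
The decomposition in Theorem~\ref{thm:cells} can be chosen so that $\Gamma$ has maximum degree at most $C$ and, for suitable edge weights in $\{1,\frac12,\frac13,\dots\}$,
\[C^{-1}\min\{\lambda_j(M),\lambda\}\le\min\{\lambda_j(\Gamma),\lambda\}\le C\min\{\lambda_j(M),\lambda\}\]
for all $j\ge1$.
\end{theorem}

The number of cells is of the optimal order. The term $k$ is forced by \eqref{eq:bracket} and Weyl's law. The next theorem shows that a term linear in $g$ is forced as well.

\begin{theorem}\label{thm:sharp}
For every $A\ge1$ there is $\varepsilon>0$ with the following property. For arbitrarily large $g$, there are a closed Riemannian surface $M$ of genus $g$, with its area measure, and an integer $k$, such that every decomposition with $p(\Omega)\le A/\lambda_k(M)$ for all cells has at least $Ak+\varepsilon g$ cells.
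\end{theorem}

We give three consequences. The first concerns the Steklov eigenvalues $0=\sigma_1<\sigma_2\le\cdots$.

\begin{corollary}\label{cor:steklov}
Let $\Sigma$ be a compact connected orientable Riemannian surface of genus $g$ with $b\ge1$ boundary components, and let $k\ge2$. There is a weighted graph $\Gamma$, embedded in the double of $\Sigma$, with maximum degree at most $C$ and at most $C(g+b+k)$ vertices, such that
\[C^{-1}\sigma_j(\Sigma)\le\min\{\lambda_j(\Gamma),\sigma_k(\Sigma)\}\le C\sigma_j(\Sigma),\qquad 1\le j\le k.\]
\end{corollary}

If the graph need not be embedded, the error can be made arbitrarily small.

\begin{corollary}\label{cor:eps}
Let $\mu$ be the area measure, $\Lambda>0$ and $0<\varepsilon<1$. There is a decomposition into at most $C(g+N(C\Lambda/\varepsilon^2))$ cells, and a weighted graph $H$ whose vertices are the cells and whose masses are their areas, such that $|\lambda_j(H)-\lambda_j(M)|\le\varepsilon\lambda_j(M)$ whenever $\lambda_j(M)\le\Lambda$.
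\end{corollary}

Finally, let $L_k(M)$ be the infimum, over $k$ pairwise disjoint open discs or annuli in $M$, of the largest of their first Dirichlet eigenvalues with respect to $\mu$.

\begin{corollary}\label{cor:packing}
There is a universal integer $C$ such that, for all $k\ge1$,
\[\lambda_k(M)\le L_k(M)\le C\lambda_{C(g+k)}(M).\]
\end{corollary}

For general graphs, higher-order Cheeger inequalities must lose a power of $\log k$; see \cite{LOT14,Li26}. For graphs of genus $g$, Lee, Oveis Gharan and Trevisan \cite{LOT14} replace this by a power of $\log g$. In Corollary~\ref{cor:packing} the genus enters only through the index.

Several ideas in the proof are classical. Decompositions adapted to a measure go back to Birman and Solomyak \cite{BS67}, and were used for planar Schr\"odinger operators in \cite{GN15}. There the number of cells is bounded by a norm of the density, and not by the counting function itself. Counting eigenvalues by disjoint cubes is due to Fefferman and Phong \cite{Fef83} in $\R^n$, $n\ge3$. Disjoint annuli are the test domains of \cite{Kor93,GNY04}, and the use of thick and thin parts follows \cite{DR86,Bur90}. The new step is to puncture $M$ at $O(N(\lambda))$ points that meet every small round disc of low Dirichlet eigenvalue, and then to uniformize \emph{again}. The hyperbolic metric of the punctured surface supplies the cells, and the Gauss--Bonnet formula counts them.

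\medskip
Section~\ref{sec:pre} collects standard facts. We choose the punctures in Section~\ref{sec:punct} and build the cells and the graph in Section~\ref{sec:cells}. Theorems~\ref{thm:cells} and \ref{thm:graph} and the corollaries are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

Throughout, $C$ is a universal constant that may change from line to line, and $\D$ is the open unit disc.

\subsection{Weighted graphs}
For a finite graph $\Gamma$ with edge weights $w_{ab}\ge0$ and vertex masses $m_a\ge0$, put
\[\E_\Gamma(\varphi)=\sum_{\{a,b\}}w_{ab}(\varphi(a)-\varphi(b))^2,\qquad\|\varphi\|^2=\sum_am_a\varphi(a)^2 .\]
The eigenvalues $\lambda_j(\Gamma)$ are defined as in \eqref{eq:minmax}. They equal $+\infty$ once $j$ exceeds the number of vertices of positive mass. If some masses vanish, they are the Steklov eigenvalues of $\Gamma$, whose boundary is the set of vertices of positive mass. For a dual graph we identify $\varphi$ with a step function on $M$; the two meanings of $\|\varphi\|$ then agree.

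\subsection{Deficient sets}
Fix $\lambda>0$. An open set $U\subset M$ is \emph{deficient} if some $f$ vanishing outside $U$ satisfies $\E(f)<\lambda\|f\|^2$. Otherwise $U$ is \emph{good}. Open subsets of good sets are good. Let $\nu=\nu(\lambda)$ be the largest number of pairwise disjoint deficient open discs or annuli. By \eqref{eq:minmax},
\begin{equation}\label{eq:nu}
\nu(\lambda)\le N(\lambda)<\infty.
\end{equation}

All sets of sufficiently small diameter are good. Indeed, the Dirichlet Green function of a conformal coordinate disc of radius $r$ is at most $\log(2r/|x-y|)$. By the growth condition, its integral against $\mu$ is $O(r^\alpha)$, uniformly in $x$. Schur's test gives $\|f\|^2\le O(r^\alpha)\E(f)$ for $f$ vanishing outside the disc.

\subsection{Extension and Poincar\'e inequality}

\begin{lemma}\label{lem:star}
Let $Q\subset2\overline\D$ be compact and star-shaped with respect to every point of $\frac13\D$. Then $Q$ is a Lipschitz disc and satisfies the Euclidean Poincar\'e inequality with a universal constant. Every $f$ on $Q$ has an extension $F$, vanishing outside $3\D$, with
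\[\E(F)\le C\Bigl(\E_Q(f)+\int_Qf^2\,dA\Bigr).\]
\end{lemma}

\begin{proof}
The radial function of $Q$ takes values in $[\frac13,2]$ and is $C$-Lipschitz. So a radial $C$-bi-Lipschitz homeomorphism of $3\D$ maps $\overline\D$ onto $Q$. For $\overline\D$, use the usual Poincar\'e inequality, and reflection followed by a cutoff.
\end{proof}

\subsection{Hyperbolic surfaces}\label{ss:hyp}
We recall the collar theorem; see \cite[Chapter 4]{Bus92}. Let $(X,h)$ be a complete hyperbolic surface of genus $g$ with $n$ cusps. Its area is $2\pi(2g-2+n)$. It has at most $3g-3+n$ primitive closed geodesics of length $\ell\le2\arsinh1$. These geodesics and the cusps have pairwise disjoint standard neighbourhoods. Each is a cylinder with coordinates $(\theta,t)$, $\theta\in\R/\Z$, and metric
\[h=\sigma(t)^2(d\theta^2+dt^2),\]
where $\sigma(t)=\ell/\cos(\ell t)$ in a collar and $\sigma(t)=1/t$ in a cusp. On its boundary $\sigma\ge2$. The injectivity radius is at least $\arsinh 1$ outside these cylinders, and at least $\arsinh\min\{1,\sigma/2\}$ inside them. Note that $|(1/\sigma)'|\le1$. We call $d\theta^2+dt^2$ the \emph{flat} metric.

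\section{Puncturing the surface}\label{sec:punct}

From now until the end of Section~\ref{sec:cells}, the measured surface and $\lambda$ are fixed.

\begin{lemma}\label{lem:punct}
There is a set $P\subset M$ with $3\le|P|\le3+100\nu$ such that $\psi(\frac1{100}\D)$ is good for every injective holomorphic map $\psi:\D\to M\setminus P$.
\end{lemma}

\begin{proof}
Let $P_0$ consist of any three points, and let $h_0$ be the complete conformal hyperbolic metric on $X_0=M\setminus P_0$. In this proof, balls refer to $h_0$. Call $B(x,r)$ \emph{admissible} if $r\le\frac1{10}\min\{1,\inj(x)\}$. Since $\mathfrak g$ is at most a constant times $h_0$, the radii of deficient admissible balls are bounded away from zero.

\medskip\noindent\textbf{Step 1: meeting all deficient admissible balls.}
We use the standard greedy argument for piercing a family of discs. Suppose $B_1,\dots,B_{i-1}$ have been chosen. Among the deficient admissible balls disjoint from them, choose $B_i=B(x_i,r_i)$ with radius at most twice the infimum. The process stops after at most $\nu$ steps.

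Let $P_i$ be a maximal $(r_i/2)$-separated subset of $B(x_i,2r_i)$. The balls of radius $r_i/4$ about its points are disjoint and lie in the embedded ball $B(x_i,9r_i/4)$. Hence
\[|P_i|\le\frac{\sinh^2(9r_i/8)}{\sinh^2(r_i/8)}<100 .\]
Put $P=P_0\cup P_1\cup P_2\cup\cdots$.

Let $B(x,r)$ be deficient and admissible, and let $B_i$ be the first chosen ball that it meets. It was available at step $i$, so $r_i\le2r$. Take $y\in B(x,r)\cap B_i$. Move from $y$ towards $x$ along a shortest geodesic, by the distance $\min\{d(x,y),r_i/2\}$, to a point $z$. Then $B(z,r_i/2)\subset B(x,r)$ and $z\in B(x_i,2r_i)$. By maximality, $B(z,r_i/2)$ contains a point of $P_i$. Thus every admissible ball that misses $P$ is good.

\medskip\noindent\textbf{Step 2: conformal discs.}
Let $\psi$ be as in the statement and $x=\psi(0)$. Let $\pi:\D\to X_0$ be a holomorphic universal covering with $\pi(0)=x$, and let $\tilde\psi:\D\to\D$ be the lift of $\psi$ fixing $0$. Then $\tilde\psi$ is univalent, $\pi$ is injective on its image, and $a=|\tilde\psi'(0)|\le1$. Koebe's quarter theorem and growth theorem give
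\[\tilde\psi(\D)\supset\tfrac a4\D,\qquad \tilde\psi(\tfrac1{100}\D)\subset\tfrac a{50}\D .\]
The disc $\frac a4\D$ has hyperbolic radius at least $a/2$. Hence $\inj(x)\ge a/2$ and $B(x,a/2)\subset\psi(\D)$. So $B(x,a/20)$ is admissible and misses $P$, and is therefore good. It contains $\psi(\frac1{100}\D)$, because $2\artanh(a/50)<a/20$.
\end{proof}

\section{From surfaces to graphs}\label{sec:cells}

Let $h$ be the complete conformal hyperbolic metric on $X=M\setminus P$. Balls and distances now refer to $h$ unless they are called flat.

In each cusp take the cylinder $\{t>10\}$. In the collar of each geodesic of length $\ell\le1/20$ take the cylinder $\{|t|<b\}$, where $b$ is the largest integer with $1/\sigma\ge10$ on $[-b,b]$. Here $b\ge20$. We call these sets the \emph{tubes}, and their boundary circles the \emph{end circles}. There are at most $3g+2|P|$ tubes. By Section~\ref{ss:hyp}:
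\begin{enumerate}
\item the flat $2$-neighbourhood of a tube lies in its collar or cusp neighbourhood;
\item within flat distance $2$ of an end circle, $8\le1/\sigma\le13$;
\item on the complement $X_1$ of the tubes in $X$, the injectivity radius exceeds $1/50$.
\end{enumerate}

For each cell $\Omega$ constructed below we define an average $Sf(\Omega)$, and we prove
\begin{equation}\label{eq:cell}
\mu(\Omega)\le\frac C\lambda,\qquad\int_\Omega\bigl(f-Sf(\Omega)\bigr)^2d\mu\le\frac C\lambda\,\E_\Omega(f).
\end{equation}

\subsection{Cells in the thick part}
Put $\kappa=10^{-5}$. Let $\mathcal N$ be a maximal $\kappa$-separated subset of $\{x\in X_1:d(x,\partial X_1)\ge\kappa\}$. The \emph{thick cells} are
\[Q_x=\{z\in X_1:d(z,x)\le d(z,y)\text{ for all }y\in\mathcal N\},\qquad x\in\mathcal N.\]
Every point of $X_1$ is at distance less than $2\kappa$ from $\mathcal N$, so
\[B(x,\kappa/2)\subset Q_x\subset B(x,2\kappa).\]
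Comparing areas gives $|\mathcal N|\le C(g+|P|)$. Let $Sf(Q_x)$ be the mean of $f$ over $Q_x$ with respect to hyperbolic area.

\begin{lemma}\label{lem:thick}
Each $Q_x$ is a Lipschitz disc and satisfies \eqref{eq:cell}.
\end{lemma}

\begin{proof}
We first show that $Q_x$ is star-shaped with respect to every $y\in B(x,\kappa/2)$. Let $z\in Q_x$, and parametrize the geodesic from $y$ to $z$ by $s\in[0,1]$. Its length is at most $3\kappa$. In $B(x,2\kappa)$ the conditions $d(\cdot,x)\le d(\cdot,x')$, $x'\in\mathcal N$, define a convex set. It remains to see that the geodesic stays in $X_1$.

At most one end circle comes near $x$. Let $u$ be the signed distance to it, positive on $X_1$. Up to sign and an additive constant, $u$ is a Busemann function or the distance to a geodesic, so its Hessian has norm at most $1$. Since $u(y)\ge\kappa/2$ and $u(z)\ge0$, along the geodesic we have
\[u\ge(1-s)\frac\kappa2-\frac{9\kappa^2}2s(1-s)\ge0 .\]

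In the Klein model centred at $x$, rescaled by $1/\kappa$, geodesics are straight and $Q_x$ satisfies the hypothesis of Lemma~\ref{lem:star}. On $B(x,4\kappa)$ this chart distorts $\kappa^{-2}h$ by a bounded factor. So every $f$ on $Q_x$ has an extension $F$, vanishing outside $B(x,4\kappa)$, with $\E(F)\le C(\E_{Q_x}(f)+\int_{Q_x}f^2dA_h)$.

Apply Lemma~\ref{lem:punct} to a conformal parametrization of $B(x,1/50)$ centred at $x$. It shows that $B(x,10^{-4})$ is good. Therefore
\[\int_{Q_x}f^2\,d\mu\le\frac{\E(F)}\lambda\le\frac C\lambda\Bigl(\E_{Q_x}(f)+\int_{Q_x}f^2\,dA_h\Bigr).\]
Taking $f=1$ gives the mass bound. Replacing $f$ by $f-Sf(Q_x)$ and using the Poincar\'e inequality gives the other bound.
\end{proof}

\subsection{Cells in the tubes}
After a translation, a tube is $(\R/\Z)\times(0,L)$, with $L$ a positive integer or $\infty$. Write $T(p,q)=(\R/\Z)\times(p,q)$. The sets $Z_n=(\R/\Z)\times[n-1,n]$ in its closure are its \emph{slabs}.

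\begin{lemma}\label{lem:slab}
For every slab $Z$ and every $f$,
\[\int_Zf^2\,d\mu\le\frac C\lambda\Bigl(\E_Z(f)+\int_Zf^2\,d\theta\,dt\Bigr).\]
\end{lemma}

\begin{proof}
By reflection and a cutoff, extend $f$ to a function $F$ supported in the flat $1$-neighbourhood of $Z$, with flat $H^1$-norm at most $C$ times that of $f$. Choose a fixed finite family of smooth functions $\chi_i$ with $\sum\chi_i^2=1$ on this neighbourhood, each supported in a flat disc of radius $1/200$ centred in it. The concentric open flat discs of radius $1/2$ are embedded in $X$. So the small discs are good by Lemma~\ref{lem:punct}, and
\[\|F\|^2=\sum_i\|\chi_iF\|^2\le\frac1\lambda\sum_i\E(\chi_iF)\le\frac C\lambda\|F\|_{H^1}^2.\qedhere\]
\end{proof}

We now cut the tube. Put $p_0=0$. Given $p_i$, let $p_{i+1}$ be the least integer $q$ with $p_i<q\le L$ such that $T(p_i,q)$ is deficient, and stop if there is none. The annuli $T(p_i,p_{i+1})$ are disjoint, so the total number of steps, over all tubes, is at most $\nu$.

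Declare the last slab of each $T(p_i,p_{i+1})$ to be a cell. Each remaining nonempty piece is either a good cylinder $T(p,q)$ of finite length, or a cylinder $T(p,\infty)$ all of whose finite initial parts are good. We turn these into cells, each with a \emph{marked end}, as follows.
\begin{itemize}
\item A piece of length one is a cell. For a cell consisting of one slab, either end may be marked.
\item A piece $T(p,q)$ with $2\le q-p<\infty$ is cut at $\lfloor(p+q)/2\rfloor$ into two cells, with marked ends $p$ and $q$.
\item A piece $T(p,\infty)$, together with its puncture, is a cell with marked end $p$. It is a disc in $M$.
\end{itemize}
All cells are taken closed. The number of these \emph{tube cells} is at most $3\nu+2(3g+2|P|)$. The slab of a tube cell $\Omega$ at its marked end is its \emph{base}. Let $Sf(\Omega)$ be the flat mean of $f$ over the base. Every slab that touches an end circle is a base.

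\begin{lemma}\label{lem:tube}
Let $\Omega$ be a tube cell with marked end $p$. If $u=u(t)$ and $u(p)=0$, then
\begin{equation}\label{eq:hardy}
\int_\Omega u^2\,d\mu\le\frac C\lambda\,\E_\Omega(u).
\end{equation}
Moreover, $\Omega$ satisfies \eqref{eq:cell}.
\end{lemma}

\begin{proof}
For a single slab, \eqref{eq:hardy} follows from Lemma~\ref{lem:slab}. Suppose that $\Omega$ is one of the two parts of a good cylinder. The ratio of their lengths lies between $\frac12$ and $2$. Extend $u$ to the other part by the affine reflection that fixes the cutting point and exchanges the two ends. The extension vanishes at both ends and has energy at most $3\E_\Omega(u)$. Since the cylinder is good, \eqref{eq:hardy} follows. For $T(p,\infty)$, apply the same argument to the first half of $T(p,p+2n)$ and let $n\to\infty$. The puncture has no mass.

Lemma~\ref{lem:slab} bounds the mass of the base by $C/\lambda$. Inequality \eqref{eq:hardy} with $u=\min\{|t-p|,1\}$ bounds the mass of the rest of $\Omega$.

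Let $f_0(t)=\int_{\R/\Z}f(\theta,t)\,d\theta$. Then $\E_Z(f)=\E_Z(f_0)+\E_Z(f-f_0)$ on each slab. Write
\[f-Sf(\Omega)=(f-f_0)+(f_0-f_0(p))+(f_0(p)-Sf(\Omega)).\]
We claim that the square of each term has $\mu$-integral at most $C\E_\Omega(f)/\lambda$ over $\Omega$. For the first term, use Lemma~\ref{lem:slab} and Wirtinger's inequality on each slab, and sum. For the second, use \eqref{eq:hardy}. The third is a constant whose square is at most $\E_\Omega(f_0)$, and $\mu(\Omega)\le C/\lambda$.
\end{proof}

The thick cells and the tube cells form a decomposition of $M$. By Lemma~\ref{lem:punct}, the number $m$ of cells satisfies
\begin{equation}\label{eq:count}
m\le C\bigl(g+1+\nu(\lambda)\bigr).
\end{equation}

\subsection{Global estimates}
Let $\Gamma$ be the dual graph. Its degrees are bounded by $C$, since $\mathcal N$ is $\kappa$-separated and the end circles have length at most $1/10$. An edge between two tube cells with bases $Z_n$ and $Z_{n'}$ gets weight $1/|n-n'|$. All other edges get weight $1$.

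\begin{lemma}\label{lem:sample}
For every $f$ on $M$,
\[\E_\Gamma(Sf)\le C\E(f),\qquad\|f-Sf\|^2\le\frac C\lambda\,\E(f).\]
\end{lemma}

\begin{proof}
The second inequality is the sum of \eqref{eq:cell} over the cells. For the first, we bound the contribution of each edge by $C\E_U(f)$ for a suitable set $U$.

Adjacent thick cells $Q_x$ and $Q_y$ lie in $U=B(x,6\kappa)$, and each has area at least $1/C$. The Poincar\'e inequality on $U$ gives the bound.

Suppose that a thick cell is adjacent to a tube cell along an end circle. The thick cell and the base of the tube cell lie in the flat $1$-neighbourhood $U$ of that circle. On $U$ the hyperbolic and flat metrics are comparable, so the Poincar\'e inequality on $U$ applies in the same way.

For adjacent tube cells with bases $Z_n$ and $Z_{n'}$, $n<n'$, the difference of the averages is
\[\int_0^1\bigl(f_0(n'-1+s)-f_0(n-1+s)\bigr)\,ds .\]
By the Cauchy--Schwarz inequality, its square is at most $(n'-n)\E_U(f)$, where $U=T(n-1,n')$.

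Each point lies in the set $U$ of at most $C$ edges. Summing over the edges completes the proof.
\end{proof}

\begin{lemma}\label{lem:interp}
There is a linear map $I$ from functions on $\Gamma$ to Lipschitz functions on $M$ such that
\[\E(I\varphi)\le C\E_\Gamma(\varphi),\qquad\|I\varphi-\varphi\|^2\le\frac C\lambda\,\E_\Gamma(\varphi).\]
\end{lemma}

\begin{proof}
On a tube, let $I\varphi$ be the function of $t$ that equals $\varphi(\Omega)$ on the middle circle of the base of each cell $\Omega$, is affine between consecutive middle circles, and is constant before the first and after the last. In particular it is constant near each puncture. Its energy on the tube is exactly the part of $\E_\Gamma(\varphi)$ coming from the edges between cells of that tube. If $\Omega$ has marked end $p$, then $(I\varphi(p)-\varphi(\Omega))^2\le\E_\Omega(I\varphi)$. So \eqref{eq:hardy} and the mass bound give
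\[\int_\Omega(I\varphi-\varphi(\Omega))^2\,d\mu\le\frac C\lambda\,\E_\Omega(I\varphi).\]

On $X_1$ we use a partition of unity. For $x\in\mathcal N$ and for each end circle $e$, put
\begin{align*}
\eta_x(z)&=\bigl(1-d(z,Q_x)/\kappa\bigr)_+\min\{1,d(z,\partial X_1)/\kappa\},\\
\eta_e(z)&=\bigl(1-d(z,e)/\kappa\bigr)_+ .
\end{align*}
These functions are $C$-Lipschitz. At each point of $X_1$ at most $C$ of them are nonzero, and their sum is at least $1$. Let $\Omega_e$ be the tube cell containing $e$, and define
\[I\varphi=\frac{\sum_x\varphi(Q_x)\eta_x+\sum_e\varphi(\Omega_e)\eta_e}{\sum_x\eta_x+\sum_e\eta_e}\quad\text{on }X_1.\]
On $e$ this equals $\varphi(\Omega_e)$, so the two definitions agree.

Fix $x\in\mathcal N$. At most $C$ cells meet $B(x,4\kappa)$, and at most one of them is a tube cell. They span a connected subgraph $\Gamma_x$ of $\Gamma$, because the ball stays connected when the finitely many corners of cells are removed. All edges of $\Gamma_x$ have weight $1$. Only values of $\varphi$ on $\Gamma_x$ enter the definition of $I\varphi$ on $Q_x$. Hence
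\[|I\varphi-\varphi(Q_x)|^2+|\nabla I\varphi|_h^2\le C\E_{\Gamma_x}(\varphi)\quad\text{a.e.\ on }Q_x,\]
and the bound on the first term holds everywhere on $Q_x$. Integrate the first term against $\mu$ and the second against hyperbolic area. Use $\mu(Q_x)\le C/\lambda$, and note that each edge lies in at most $C$ of the graphs $\Gamma_x$. Summing over $x$ and adding the tube estimates proves the lemma.
\end{proof}

\section{The discretization principle}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
The cells are discs or annuli, and they satisfy \eqref{eq:cell} by Lemmas~\ref{lem:thick} and \ref{lem:tube}. Since $N(\lambda)\ge1$, the bound on their number follows from \eqref{eq:nu} and \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $C_1\ge1$ be a constant for which Lemmas~\ref{lem:sample} and \ref{lem:interp} hold. Suppose that $\lambda_j(M)<s<\lambda/(4C_1)$. Choose a $j$-dimensional space $F$ on which the Rayleigh quotient is at most $s$. For $0\ne f\in F$, Lemma~\ref{lem:sample} gives $\|f-Sf\|\le\|f\|/2$, so $\|Sf\|\ge\|f\|/2>0$. Thus $S$ is injective on $F$, and
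\[\E_\Gamma(Sf)\le C_1s\|f\|^2\le4C_1s\|Sf\|^2 .\]
Hence $\lambda_j(\Gamma)\le4C_1\lambda_j(M)$ whenever $\lambda_j(M)<\lambda/(4C_1)$. Otherwise $\lambda\le4C_1\lambda_j(M)$. In both cases
\[\min\{\lambda_j(\Gamma),\lambda\}\le4C_1\min\{\lambda_j(M),\lambda\}.\]
The same argument with $I$ and Lemma~\ref{lem:interp} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steklov}]
Let $M$ be the conformal double of $\Sigma$, with any smooth metric in its conformal class. It has genus $2g+b-1$. Let $\mu$ be the length measure of $\partial\Sigma$. The least energy of a function on $M$ with given values on $\partial\Sigma$ is twice the least energy on $\Sigma$. So $\lambda_j(M)=2\sigma_j(\Sigma)$. Apply Theorem~\ref{thm:graph} with $\lambda=\lambda_k(M)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
Put $\tau=\varepsilon^2/(16\Lambda)$ and $s=\varepsilon/(4\Lambda)$. Theorem~\ref{thm:cells} gives a decomposition of the stated size with $p(\Omega)\le\tau$ for all cells. Let $\Pi$ be the orthogonal projection onto step functions, so that $\|f-\Pi f\|^2\le\tau\E(f)$. This is the projection error used in the theory of Markov state models \cite{SNS10}.

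Let $\Delta$ be the nonnegative Laplacian and $R=(1+s\Delta)^{-1}$. This operator is self-adjoint, preserves positivity and fixes constants. Define $H$ by the weights $w_{ab}=s^{-1}\langle\mathbf 1_a,R\mathbf 1_b\rangle\ge0$ for distinct cells $a,b$. For a step function $\varphi$,
\[\E_H(\varphi)=s^{-1}\langle\varphi,(1-R)\varphi\rangle=\min_{f\in H^1(M)}\bigl(\E(f)+s^{-1}\|f-\varphi\|^2\bigr).\]
The first expression and the min-max principle give $\lambda_j(H)\ge\lambda_j/(1+s\lambda_j)$, where $\lambda_j=\lambda_j(M)$.

Now let $\lambda_j\le\Lambda$, and let $f$ lie in the span of the first $j$ eigenfunctions. Then $\|\Pi f\|^2\ge(1-\tau\lambda_j)\|f\|^2$, and the second expression gives $\E_H(\Pi f)\le(1+\tau/s)\lambda_j\|f\|^2$. Therefore
\[\frac{\lambda_j}{1+\varepsilon/4}\le\lambda_j(H)\le\frac{1+\varepsilon/4}{1-\varepsilon^2/16}\,\lambda_j\le(1+\varepsilon)\lambda_j.\qedhere\]
\end{proof}

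\begin{proof}[Proof of Corollary~\ref{cor:packing}]
The first inequality follows from \eqref{eq:minmax}. If $0<\lambda<L_k(M)$, then $\nu(\lambda)<k$. By \eqref{eq:count}, our decomposition has $m\le C(g+k)$ cells, and \eqref{eq:bracket} gives $\lambda_{m+1}(M)\ge\lambda/C$. Let $\lambda$ increase to $L_k(M)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The surfaces are modelled on hypercubes, which are also behind the sharpness examples in \cite{LOT14}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $J=\lceil36A\rceil$ and fix $D\ge J$ with $e^{D/8}\ge8A(D+1)^J$. Let $n\ge1$ be arbitrary.

\medskip\noindent\textbf{Step 1: the surface.}
Take $n$ copies of the cube graph on $\{\pm1\}^D$, and join them in a chain by $n-1$ further edges. Replace each vertex $v$ by a sphere with holes $W_v$, with one hole for each edge at $v$. Give $W_v$ a metric of area $1$ that is a product near its boundary circles, each of length $1$. Use one fixed metric for each of the at most three possible degrees. Replace the cube edges by flat cylinders of length $L$, and the further edges by flat cylinders of length $L^2$, where $L$ is large. The resulting closed orientable surface $M$ has genus
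\[g=n(D2^{D-1}-2^D+1)\le nD2^D .\]

Let $V=\bigcup_vW_v$. Multiply the metric by a smooth positive function that equals $1$ on $V$ and is very small in $L^2(M\setminus V)$. By the embedding $H^1\subset L^4$, we can arrange that the new area measure $\mu$ satisfies
\begin{equation}\label{eq:small}
\int_{M\setminus V}f^2\,d\mu\le\E(f)+\int_Vf^2\,d\mu\qquad\text{for all }f.
\end{equation}

\medskip\noindent\textbf{Step 2: a lower bound for $\lambda_k$.}
Let $f_v$ be the mean of $f$ on $W_v$. There is $K=K(D)$ such that $K\E_{W_v}(f)$ bounds both $\int_{W_v}(f-f_v)^2d\mu$ and the squared difference between $f_v$ and the mean of $f$ on any boundary circle of $W_v$. For a cube edge $uv$ with cylinder $Y$, we get
\[(f_u-f_v)^2\le2L\E_Y(f)+4K\bigl(\E_{W_u}(f)+\E_{W_v}(f)\bigr).\]
If $L\ge2KD$, the sum over all cube edges is at most $2L\E(f)$.

The Laplacian of the cube has the eigenvalue $2i$ with multiplicity $\binom Di$. Put
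\[k=1+n\sum_{i<J}\binom Di\le2n(D+1)^J .\]
Suppose that $(f_v)$ is orthogonal to the $k-1$ eigenvectors of the $n$ cubes with eigenvalue below $2J$. Then $\sum_vf_v^2\le(L/J)\E(f)$. For large $L$, inequality \eqref{eq:small} gives
\[\|f\|^2\le(2L/J+2K+1)\E(f)\le(3L/J)\E(f).\]
Hence $\lambda_k(M)\ge J/(3L)$.

\medskip\noindent\textbf{Step 3: counting cells.}
Consider a decomposition into $m$ cells, each with $p(\Omega)\le A/\lambda_k(M)\le3LA/J$. Let $V_a$ be the part of $V$ belonging to the $a$-th cube, and let $x:V\to\{\pm1\}^D$ record the vertex. Let $f_{a,i}$ equal $x_i$ on $V_a$ and $0$ on $V\setminus V_a$, and be affine along the cylinders. Then
\[\E(f_{a,i})\le2^{D+1}/L+2/L^2\le3\cdot2^D/L .\]
So $f_{a,i}$ is within squared $L^2(\mu)$-distance $9A2^D/J\le2^D/4$ of a step function.

Let $\PP$ be the probability measure $\mu|_V/(n2^D)$, and let $\Pi$ be the conditional expectation with respect to the cells. In $L^2(\PP)$, the function $f_{a,i}$ has squared norm $1/n$ and $f_{a,i}-\Pi f_{a,i}$ has squared norm at most $1/(4n)$. Thus $\Pi f_{a,i}$ has squared norm at least $3/(4n)$. Summing over $a$ and $i$ gives
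\begin{equation}\label{eq:info}
\frac{3D}4\le\sum_\Omega\sum_a\frac{\PP(\Omega\cap V_a)^2}{\PP(\Omega)}\,|\xi_{\Omega,a}|^2 ,
\end{equation}
where $\xi_{\Omega,a}\in[-1,1]^D$ is the mean of $x$ on $\Omega\cap V_a$, and sets of probability zero are omitted.

Write $\xi=\xi_{\Omega,a}$ and $q=n\PP(\Omega\cap V_a)$. On $V_a$ the vector $x$ is uniformly distributed. By Jensen's inequality,
\[e^{|\xi|^2}\le\frac1q\prod_{i=1}^D\cosh\xi_i\le\frac1q\,e^{|\xi|^2/2},\]
so $|\xi|^2\le2\log(1/q)$. Hence the terms of \eqref{eq:info} with $q\ge e^{-D/8}$ contribute at most $D/4$ in total. For a fixed cell, the other terms contribute at most $De^{-D/8}/n$. It follows that
\[m\ge\tfrac12ne^{D/8}\ge Ak+\tfrac14ne^{D/8}\ge Ak+\varepsilon g,\qquad\varepsilon=\frac{e^{D/8}}{4D2^D}.\]
Here $\varepsilon$ depends only on $A$, and $g\to\infty$ as $n\to\infty$.
\end{proof}

\end{document}
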